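# From Entropy to Shrimps: Nested Stability Windows and Universal Cascades in the Ikeda Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shrimp-shaped stability windows have been observed numerically in the plane of the two dissipation parameters of the Ikeda map. We prove that, for all values of the phase constants, every disc of parameters on which the topological entropy is not constant contains infinitely many shrimps. After rescaling, their return maps converge to the double parabola map, and their sizes scale as the square of their distance from the limit point. Each carries a period-doubling cascade with exactly Feigenbaum's ratio and is accompanied by smaller shrimps, to arbitrary depth. Neither genericity nor strong dissipation is assumed. The parameter plane therefore contains such structures if and only if it contains a parameter of positive entropy, as it does for the classical phase constants.

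> **Parameter charts of dissipative systems often show small islands of periodic motion, each with a compact body and four thin legs. Existing theory derives these "shrimps" from a pair of nondegenerate tangencies between stable and unstable manifolds, a hypothesis that is hard to check in a given model. For the Ikeda map of an optical ring cavity, we show that any change in the entropy already forces such a pair. The shrimps, their self-similarity and their Feigenbaum scaling then follow.**

## I. INTRODUCTION

Chaos in dissipative systems is commonly interrupted by windows of stable periodic motion. When two parameters vary, these windows take shapes that recur in unrelated models. We study them for the Ikeda map [1], which describes successive round trips of light in a nonlinear cavity.

Oliveira [2] gave the two components of the field separate dissipation factors $u_x$ and $u_y$. For one choice of the phase constants, he found shrimps in a chart of Lyapunov exponents over the $(u_x,u_y)$ plane. He also estimated Feigenbaum's constant from ten period doublings. Later work on the map treats shearless barriers, critical slowing down and further cascades, largely numerically [3]. On the rigorous side, Galias [4] proved with interval arithmetic that the map has positive entropy at the classical parameter values.

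Shrimps were named by Gallas [5], and their description by a composition of two parabolas was developed in Refs. [5,6]. Berger [7] proved that they occur in the strongly dissipative Hénon family. The result closest to ours is due to Gonchenko, Li and Turaev [8]: shrimps accumulate at any parameter where a dissipative saddle has two independently unfolding quadratic homoclinic tangencies. Such pairs arise in generic families [9], but this does not decide whether they arise in a prescribed one. To our knowledge, no shrimp has been proved to exist in the $(u_x,u_y)$ plane.

We obtain such a pair wherever the entropy varies. Two steps are new.

- Variation of entropy forces tangencies *inside the family*. Pujals and Sambarino [10] obtain them after a $C^1$ perturbation, which leaves the family. Our argument uses the principle that a homoclinic tangle forces entropy, as in Collins [11].
- The Lyapunov exponents of saddles satisfy an independence property, whatever their periods. We derive it from Ax's theorem on exponentials [12].

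We then make the tangency quadratic by adapting the slope argument of Takens [13] (see also Dujardin [14]). A second tangency is created by varying a modulus, as in Ref. [9]. Finally, we carry out the rescaling of Ref. [8] on complex domains, as period-doubling theory requires.

## II. THE MODEL AND THE MAP

Fix real constants $\theta,\phi$, and let $u=(u_x,u_y)$ range over $\Sigma=(0,1)^2$. With $z=(x,y)$, the map is

$$S_u(z)=e_1+D_uR(t)z,\qquad t=\theta-\frac{\phi}{1+|z|^2},\tag{1}$$

where $e_1=(1,0)$, $D_u=\operatorname{diag}(u_x,u_y)$, and $R(t)$ is the rotation by $t$. It is a real-analytic diffeomorphism of the plane. Writing $z^\perp=(-y,x)$, its Jacobian matrix is

$$J=D_uR(t)\Big(I+\frac{2\phi\,z^\perp z^{T}}{(1+|z|^2)^2}\Big),\qquad \det J=b:=u_xu_y<1.\tag{2}$$

Every large disc about the origin is mapped into its interior. Let $h(u)$ be the topological entropy on such a disc.

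The last factor in (2) is a shear of size at most $|\phi|/2$, so

$$\|J\|\le \max(u_x,u_y)\Big(|\phi|/4+\sqrt{1+\phi^2/16}\Big).\tag{3}$$

In particular, $h=0$ for small $u$. Reference [2] prints $\theta=0.4$ and $\phi=0.6$. For those values, (3) makes the map a contraction when $u_x,u_y\le0.85$, which excludes the cascade tabulated there. We read $0.6$ as a misprint for the classical value $\phi=6$.

### A. Results

A **shrimp sequence** at $u_*\in\Sigma$ consists of parameters $u_n\to u_*$, integers $k_n\to\infty$, and real-analytic local coordinates $(M_1,M_2,X,Y)$ for each $n$. Here $M=(M_1,M_2)$ depends only on $u$ and vanishes at $u_n$. We require that in these coordinates $S_u^{k_n}$ converge, uniformly on compact subsets of $\mathbb C^4$, to

$$(X,Y)\mapsto\big(0,\;M_2-(M_1-Y^2+X)^2\big).\tag{4}$$

On $X=0$ this is the double parabola map. Its fixed points $Y_1$ are given by $M=(Y_2+Y_1^2,\,Y_1+Y_2^2)$ and have multiplier $4Y_1Y_2$. The window $|4Y_1Y_2|<1$ is the standard shrimp, built around the superstable parabolas $M_1=M_2^2$ and $M_2=M_1^2$.

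**Theorem.** *Let $\theta,\phi$ be arbitrary. Every connected open set $U\subset\Sigma$ on which $h$ is not constant contains a point $u_*$ with a shrimp sequence that has the following properties.*

*(a) The periods $k_n$ form an arithmetic progression. There are $\gamma_*>1$, a vector $v\ne0$ and an invertible matrix $\mathsf A$ such that, for bounded $M$,*

$$u_n-u_*=\gamma_*^{-n}(v+o(1)),\qquad u-u_n=\gamma_*^{-2n}(\mathsf AM+o(1)).$$

*(b) For each large $n$, attracting orbits of periods $k_n2^j$, $j\ge0$, double at values $M^{(j)}$ along the curve $M_1=M_2$, and*

$$\lim_{j\to\infty}\frac{M^{(j)}-M^{(j-1)}}{M^{(j+1)}-M^{(j)}}=\delta=4.6692\ldots$$

*(c) For each large $n$, the cell $|M_1|,|M_2|<2$ contains another shrimp sequence with properties (a), (b) and (c).*

**Corollary.** *The square $\Sigma$ contains a shrimp sequence if and only if $h\not\equiv0$. In that case shrimps accumulate at every point where $h$ is not locally constant, including the whole boundary in $\Sigma$ of the chaotic region $\{h>0\}$. This is the case for $(\theta,\phi)=(0.4,6)$, and for every $\theta$ when $|\phi|\ge32$.*

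### B. Saddles and quoted results

For a saddle periodic point $P$, put $f=S_u^q$, where $q$ is an even multiple of the period. The multipliers satisfy $0<\lambda<1<\gamma$ and $\lambda\gamma=b^q<1$. The Lyapunov exponent and the *modulus* of $P$ are

$$\chi_P=\frac{\ln\gamma}{q},\qquad \rho_P=-\frac{\ln\lambda}{\ln\gamma}=1-\frac{\ln b}{\chi_P}.$$

Call $P$ *full* if each of the four branches of its stable and unstable manifolds contains a transverse homoclinic point. We always work on a parameter disc over which $P$ and these four points persist.

We use five known results.

**(R1)** For $C^\infty$ diffeomorphisms of a closed surface, the entropy is continuous and bounds the exponential growth rate of the length of every smooth arc. If positive, it is the supremum of the entropies of the horseshoes homoclinically related to one suitable saddle orbit. This last statement is Katok's approximation theorem applied to an ergodic measure of maximal entropy [15].

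These facts apply to an orientation-preserving embedding of a closed disc into its interior. Indeed, such an embedding extends to the sphere with the complement of the disc in the basin of a source.

**(R2)** All but finitely many periodic points of a surface horseshoe are accumulated by the horseshoe along all four branches, and so are full [16].

**(R3)** If $\rho_P(u_0)$ is irrational, then for each finite $r$ there are coordinates near $P$, jointly $C^r$ in $(u,z)$ for $u$ near $u_0$, in which $f(x,y)=(\lambda x,\gamma y)$ [17].

**(R4)** Let $g_1,\dots,g_N$ be analytic functions that are $\mathbb Q$-linearly independent modulo constants and whose Jacobian matrix has generic rank $l$. Then $\mathbb C(g_j,e^{g_j})$ has transcendence degree at least $N+l$ over $\mathbb C$ [12, Theorem 3].

**(R5)** Write $F_\psi(X,Y)=(0,\psi(Y^2-X))$, and let $\psi_*(Y^2)$ be the Feigenbaum fixed point. Among real-symmetric holomorphic maps near $F_{\psi_*}$ there is a hypersurface extending the local stable manifold of $\psi_*$. Every smooth family that crosses it transversally has a period-doubling cascade of attracting orbits, with $M^{(j)}-M^{(\infty)}\sim C\delta^{-j}$ and $C\neq0$ [18]. Sufficiently high doubling renormalizations of the quadratic family cross it transversally [19].

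We also need the standard description of a passage near $P$. From now on, $(x,y)$ near a saddle denotes local coordinates. Straighten the invariant manifolds and linearize $f$ on each, analytically in $u$. Then $f=(xf_1,yf_2)$ with $f_1(x,0)=\lambda$ and $f_2(0,y)=\gamma$. Multiply $x$ by $\prod_{k\ge1}\lambda/f_1(0,\gamma^{-k}y)$ and $y$ by $\prod_{k\ge0}f_2(\lambda^kx,0)/\gamma$. This gives

$$f(x,y)=\big(\lambda x(1+O(xy)),\ \gamma y(1+O(xy))\big).$$

Since $\lambda\gamma<1$, the product $xy$ decays geometrically along orbit segments near $P$. Hence

$$f^n(x,\gamma^{-n}s)=\big(O(\lambda^n),\ s+o(1)\big),\tag{5}$$

uniformly for $(x,s)$ in a fixed complex bidisc and $u$ in a complex neighborhood.

A *transition map* $T=(T^x,T^y)$ of a homoclinic orbit is an iterate of $f$ taking one of its points $(0,y^-)$ to another, $(x^+,0)$, both in this bidisc.

### C. Variation of entropy forces tangencies

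The manifolds of a full saddle share no arc. To see this, suppose a maximal common arc ended at a point of $W^u(P)\setminus\{P\}$. By analyticity, this could only happen if a whole stable branch converged to that point. The point would then be fixed, which is impossible. So a common arc would extend to a whole unstable branch, contradicting fullness.

Near a homoclinic point, write both manifolds as graphs and let $g(u,x)$ be their difference. This function is analytic and its zeros in $x$ have finite multiplicity, which we call their *order*. A zero of odd order is a *crossing*. A zero $(u,x)$ is a *collision* if, for some sequence $u'\to u$, two distinct real zeros of $g(u',\cdot)$ tend to $x$. Every collision is a tangency.

**Lemma 1.** *Let an iterate of $S_u$ map a closed disc $B_u$ into its interior, where $B_u$ depends continuously on $u$ in a connected open set $U$. Suppose the entropy on $B_u$ is not constant. Then some full saddle has collisions at uncountably many parameters of $U$.*

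*Proof.* In this proof, $h$ denotes that entropy per step of $S_u$. It is continuous, so it takes uncountably many values. Only countably many are local minimum values, since each of those is the infimum of $h$ over a rational disc. Choose $u_0$ with $h(u_0)>0$ that is not a local minimum.

By (R1) and (R2), there is a full saddle $P$ contained in mixing horseshoes of $f$ with entropy arbitrarily close to $H=qh(u_0)$. Let $V\ni u_0$ be a disc in $U$ on which $P$ is full. Suppose the collision parameters in $V$ are countable. Their complement $V'$ is then dense and path connected.

We claim that every crossing continues uniquely along any path in $V'$. Locally, a sign change persists, and the nearby zero is unique because there is no collision. A limit of crossings is a crossing, because a sign change near a zero of even order is accompanied by a second one. Distinct crossings therefore never meet, and they keep their order along both manifolds.

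In particular, a crossing cannot pass the iterates of the four persistent homoclinic points. It therefore cannot escape to infinity along either manifold, and the claim follows. By uniqueness, the continuation commutes with $f$.

Fix $\varepsilon>0$ and one of the horseshoes, with entropy greater than $H-\varepsilon$. It persists to some $u_1\in V'$. At $u_1$, take a small product box of the horseshoe, bounded by two arcs of $W^u(P)$ and two disjoint arcs $\sigma_1,\sigma_2$ of $W^s(P)$. Let $A\subset W^u(P)$ be an arc around $P$ whose endpoints are crossings. By mixing, for large $k$ the arc $f^k(A)$ has at least $e^{k(H-\varepsilon)}$ disjoint subarcs joining a crossing on $\sigma_1$ to a crossing on $\sigma_2$.

This statement involves only the order of crossings and the action of $f$ on them. It thus holds at every $u\in V'$ for the continued arcs. The continued $\sigma_1,\sigma_2$ are compact and disjoint, so the length of $f^k(A)$ is at least $c(u)e^{k(H-\varepsilon)}$ with $c(u)>0$.

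By (R1), $qh(u)\ge H-\varepsilon$. Letting $\varepsilon\to0$ and using continuity gives $h\ge h(u_0)$ on $V$, a contradiction. ∎

A *collapse arc of order $m$* is a parameter arc $\Gamma=\{\mu=0\}$, in local analytic coordinates $(\mu,\nu)$, with the following property. For $\mu>0$, the function $g$ has consecutive real zeros $x_1<x_2$, analytic in $(\mu^{1/L},\nu)$ for some integer $L$, and they merge along $\Gamma$ into a zero of constant order $m$.

**Lemma 2.** *Let $P$ be full.*

*(i) All but countably many collisions of $P$ belong to a countable family of collapse arcs.*

*(ii) Let an analytic curve $\ell$ cross a collapse arc of $P$ transversally at $u_0$. Let $Q$ be a full saddle homoclinically related to $P$ at $u_0$, possibly $P$ itself. Then $Q$ has collisions on $\ell\setminus\{u_0\}$ arbitrarily near $u_0$.*

*Proof.* (i) Countably many charts cover all tangencies. In each, Weierstrass preparation replaces $g$ by a square-free real polynomial in $x$ with the same zeros. Collisions occur only where its discriminant vanishes. Apart from countably many points, that set consists of countably many arcs $\{\mu=0\}$ near which the discriminant is a power of $\mu$ times a unit.

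Near such an arc the roots are analytic in $(\mu^{1/L},\nu)$, by Puiseux's theorem with parameters. On either side, each root is real everywhere or nowhere, and the real roots keep their order. Two roots coincide on the arc either at isolated points or identically. Discarding the isolated coincidences, and reversing $\mu$ if necessary, gives (i).

(ii) Parametrize $\ell$ by $\mu$. After iterating, the tangency lies at $(x^+,0)$ on an unstable arc $\Delta:\ y=G(\mu,x)$. We may assume $G>0$ between the merging zeros $x_1(\mu),x_2(\mu)$. Since $P$ is full, a stable arc $W$ crosses the positive $y$-axis transversally. Its preimages contain graphs $W_n:\ y=w_n(\mu,x)$ with $0<w_n\asymp\gamma^{-n}$.

The function $G-w_n$ is negative at $x_1(\mu)$ and $x_2(\mu)$. Its maximum between them is negative at $\mu=0$, and is positive at any given small $\mu>0$ once $n$ is large. Let $\mu_n$ be the infimum of the $\mu>0$ for which this maximum is positive. Then $0<\mu_n\to0$.

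At $\mu_n$ the function is nonpositive on $[x_1,x_2]$ and has finitely many zeros. The intervals on which it is positive for nearby $\mu$ must therefore shrink to these zeros. This gives a collision $(\mu_n,x_n)$ of $P$, with $x_n\to x^+$.

For fixed $n$, the argument uses only strict inequalities. By the inclination lemma, $\Delta$ and $W_n$ are uniformly approximated by arcs of $W^u(Q)$ and $W^s(Q)$. Applying the argument to these arcs gives collisions of $Q$. ∎

We record one estimate from this construction. The value of $g$ midway between the merging zeros is a nonzero analytic function of $\mu^{1/L}$. So $\max G\ge c\mu^K$ for some $K$ that does not depend on the choice of smooth coordinates. Consequently,

$$\mu_n^K=O(\epsilon_n),\qquad \epsilon_n:=\gamma(\mu_n)^{-n}.\tag{6}$$

### D. Independence of Lyapunov exponents

**Lemma 3.** *If saddles $P,Q$ are defined over a parameter disc and $\chi_P\not\equiv\chi_Q$, then $\mathrm d\rho_P\wedge \mathrm d\rho_Q\not\equiv0$.*

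*Proof.* Since saddles exist, $\phi\ne0$. Use a common even period $q$. Let $z_k$ be the points of the two orbits, $t_k$ their phases, and $E=(e^{it_k})_k$. For each orbit, the equations

$$z_{k+1}=e_1+D_uR(t_k)z_k\tag{7}$$

form a cyclic linear system, which is nonsingular because $\|D_u\|<1$. So each $z_k$ is a rational function of $(u,E)$. By (1) and (2), so are $t_k$ and the Jacobian matrices $J_k$.

*Step 1: the phases can be frozen.* Consider either an open set of parameters, with $l=2$ free variables $u_x,u_y$, or an arc of a hyperbola $b=\text{const}$, with $l=1$ free variable $u_x$. Let $N$ be the dimension of the $\mathbb Q$-span of the $t_k$ modulo constants on this set. Then $\mathbb C(E)$ has transcendence degree at most $N$.

Apply (R4) to $N$ independent functions $it_k$ and the logarithms of the free variables. These are jointly independent, since the former are imaginary and the latter real. The resulting field has transcendence degree at least $N+2l$. It is contained in the field generated over $\mathbb C(E)$ by the $l$ free variables and their logarithms. Hence the free variables are algebraically independent over $\mathbb C(E)$.

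Now suppose a rational identity in $(u,E)$ holds along the true orbits. Write its numerator as a polynomial in the free variables. Every coefficient must vanish at the true phases. So *the identity remains valid if the phases are frozen at any one parameter and the free variables vary arbitrarily*, with $z_k$ defined by (7).

*Step 2: no $t_k$ is constant on an open set.* Otherwise $|z_k|^2$ is constant, and it stays constant after freezing. For frozen phases and small $u$,

$$z_k=e_1+(u_x\cos t_{k-1},\,u_y\sin t_{k-1})+O(|u|^2).$$

Constancy along $u_y=0$ forces $\cos t_{k-1}=0$. Along $u_x=0$ the first component is exactly $1$, which forces $\sin t_{k-1}=0$. This is impossible. We may therefore freeze at a parameter where all $\cos t_k\ne0$.

*Step 3: two limits with frozen phases.* If $u=(s,s)$ and $s\to0$, each $J_k/s$ tends to an invertible matrix. Both multipliers of each orbit then have size $\asymp s^q$.

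If $b$ is fixed and $u_x\to\infty$, divide the first component of (7) by $u_x$. The system tends to the nonsingular homogeneous system

$$x_k\cos t_k-y_k\sin t_k=0,\qquad y_{k+1}=0.$$

So $z_k\to0$ and $J_k/u_x\to\operatorname{diag}(1,0)R(t_k)$. The trace of the product of the $J_k$ is thus asymptotic to $u_x^q\prod_k\cos t_k$, and the multipliers have sizes $\asymp u_x^{\pm q}$.

By Step 1, the true trace is not constant along the hyperbola. Hence $\mathrm d\rho_P\wedge \mathrm db\not\equiv0$.

*Step 4: dependence would give an integer relation.* Assume $\mathrm d\rho_P\wedge \mathrm d\rho_Q\equiv0$. Put $c_P=\chi_P/\ln b=1/(1-\rho_P)$, and define $c_Q$ likewise. On a smaller disc, $(c_P,b)$ are coordinates and $c_Q$ is an analytic function of $c_P$.

Suppose that on some level curve of $c_P$ the numbers $1,c_P,c_Q$ are $\mathbb Q$-linearly independent. Define $N$ on that curve as before. Apply (R4) to the $N$ functions $it_k$ together with $\ln b,\chi_P,\chi_Q$. The transcendence degree is at least $N+4$. But all these functions and their exponentials are algebraic over $\mathbb C(E,u_x,u_y,\ln b)$, whose transcendence degree is at most $N+3$.

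So every level curve carries an integer relation. One relation occurs on uncountably many of them and hence holds identically:

$$a\chi_P+a'\chi_Q+a''\ln b\equiv0,\qquad (a,a',a'')\in\mathbb Z^3\setminus\{0\}.$$

*Step 5: no such relation exists.* Form the product of $\Lambda^a\Lambda'^{\,a'}b^{qa''}-1$ over the two multipliers $\Lambda$ of $P$ and the two multipliers $\Lambda'$ of $Q$. By symmetry it is rational in $(u,E)$. It vanishes along the true orbits, and so also after freezing.

The two limits of Step 3 give $a+a'+2a''=0$ and $a=\pm a'$. If $a=a'$, then $\chi_P+\chi_Q=\ln b<0$, which is impossible. If $a=-a'$, then $\chi_P\equiv\chi_Q$, contrary to the hypothesis. ∎

**Lemma 4.** *A full saddle $P$ with a homoclinic tangency is homoclinically related to a full saddle $Q$ with $\chi_Q<\chi_P$.*

*Proof.* For a homoclinic orbit with transition map $T=f^k$, put $C=\gamma^{-k}\partial_yT^y(0,y^-)$. This number vanishes exactly at tangencies. By (5) and Cauchy's estimates, $\gamma^{-n}Df^n\to\operatorname{diag}(0,1)$ along passages near $P$.

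Let the tangent arc $\Delta$ be $y=G(x)\sim d(x-x^+)^m$. Choose a transverse stable arc $W$ through $(0,y_0)$ with $dy_0>0$. By (5), $w_j=\gamma^{-j}(y_0+o(1))$ and $w_j'=o(\gamma^{-j})$. Thus $W_j$ meets $\Delta$ at a point where $|G'|\asymp\gamma^{-j(m-1)/m}$. The intersection is transverse, at an angle tending to zero.

The resulting homoclinic orbit has transition map $T'\circ f^j\circ T$, where $T$ belongs to the tangency and $T'$ to $(0,y_0)$. Its number $C$ tends to the product of those of $T'$ and $T$, which is zero. Fix $j$ with $0<|C|<1$.

The periodic orbits of large $f$-period $n$ that follow this homoclinic orbit once lie in a single horseshoe with $P$. Their unstable multipliers are $(C+o(1))\gamma^n$. By (R2), one of them is the required $Q$. ∎

### E. A pair of quadratic tangencies

At a quadratic tangency, let $y^-(u)$ be the critical point of $T^y(0,\cdot)$. Then

$$T^y(x,y^-+y')=\eta(u)+cx+dy'^2+O(|x|^2+|xy'|+|y'|^3),\qquad cd\ne0.\tag{8}$$

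We call $\eta$ the *splitting parameter*. A change of coordinates multiplies it by a nonvanishing factor.

**Lemma 5.** *Suppose a full saddle has collisions at uncountably many parameters of an open set $U$. Then, at some $u_*\in U$, some saddle has two quadratic homoclinic tangencies with $\mathrm d\eta_1\wedge \mathrm d\eta_2\ne0$.*

*Proof. Step 1: making the modulus vary.* By Lemma 2(i), the given saddle $P$ has a collapse arc $\Gamma$. Take $Q$ from Lemma 4 at a point of $\Gamma$. By Lemma 3 and analyticity, after moving this point slightly along $\Gamma$, we have $\mathrm d\rho_P\wedge \mathrm d\rho_Q\ne0$ at all nearby parameters off $\Gamma$.

Lemma 2(ii), applied to each line $\nu=\text{const}$, gives uncountably many collisions of $P$ at such parameters. So there is a second collapse arc $\Gamma'$ among them. The level curves of at least one of $\rho_P,\rho_Q$ cross $\Gamma'$ transversally. By Lemma 2(ii), each of these curves carries a collision of the corresponding saddle. Rename that saddle $P$. Its modulus $\rho$ takes uncountably many values at its collisions.

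Let $m\ge2$ be the least order such that $\rho$ takes uncountably many values at collisions of order $m$. Then $\rho$ is nonconstant along some collapse arc of order $m$. Choose a point $u_0$ of this arc such that:

- the derivative of $\rho$ along the arc is nonzero at $u_0$;
- $\rho(u_0)$ is irrational;
- $\rho(u_0)$ is not attained at any collision of order less than $m$.

Let $\ell$ be the level curve of $\rho$ through $u_0$. Every collision of $P$ on $\ell$ has order at least $m$.

Repeat the construction of Lemma 2(ii) on $\ell$ in the linearizing coordinates (R3), with $r$ large compared with $m$ and $K(1+\rho)$. If $W$ is the graph of $w$, then

$$w_n(\mu,x)=\gamma^{-n}w(\mu,\lambda^nx),\qquad \lambda=\gamma^{-\rho}.\tag{9}$$

*Step 2: we can choose $W$ with $\partial_xw(0,0)\ne0$.* Work at $u_0$. The proof of Lemma 4 gives stable arcs crossing $\Delta$ at small nonzero angles. Pulling one back gives a stable arc $W'$ that crosses the $y$-axis with finite nonzero slope, though possibly on its negative half.

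Let $T'$ be the transition map of a transverse homoclinic point $(0,y_0)$ with $y_0>0$. The arcs $T'^{-1}(W'_i)$ cross the axis at $y_0+\tau_i$, where $|\tau_i|\asymp\gamma^{-i}$. By (9), the slope of $W'_i$ has size $\asymp\gamma^{-i(1+\rho)}$. The slope of $T'^{-1}(W'_i)$ at the axis is therefore

$$\kappa(\tau_i)+r_i,\qquad |r_i|\asymp|\tau_i|^{1+\rho}.$$

Here $\kappa(\tau)$ is the slope at $(0,y_0+\tau)$ of the pullback of the horizontal direction. Since $\kappa$ is $C^{r-1}$ and $1+\rho$ is not an integer, Taylor's theorem excludes $|\kappa(\tau_i)|\asymp|\tau_i|^{1+\rho}$ along any subsequence. So the slope is nonzero for large $i$, and we take this arc as $W$.

*Step 3: $m=2$.* Let $x(\mu)$ solve $\partial_x^{m-1}G=0$ near $x^+$, and put $a_j(\mu)=\partial_x^jG(\mu,x(\mu))$. The collisions $(\mu_n,x_n)$ have order at least $m$, so $\partial_x^jG=\partial_x^jw_n$ there for $j<m$. With (9), the cases $j=m-1$ and $j=0$ give

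$$x_n-x(\mu_n)=O\big(\epsilon_n^{1+(m-1)\rho}\big),\qquad a_0(\mu_n)\asymp\epsilon_n.\tag{10}$$

By (6), $a_0$ has a nonzero leading Taylor term, of some degree $p_0\ge1$.

If $m\ge3$, the case $j=1$ gives

$$a_1(\mu_n)=\epsilon_n^{1+\rho}\big(\partial_xw(0,0)+o(1)\big).$$

By (6), $a_1$ also has a nonzero leading term, of some degree $p_1$. Then $p_1=(1+\rho)p_0$, contradicting the irrationality of $\rho$. Hence $m=2$. Since $w_n\to0$ in $C^2$, the tangencies $(\mu_n,x_n)$ are quadratic too.

*Step 4: these tangencies unfold with nonzero speed.* By (9) and (10),

$$\partial_\mu(G-w_n)(\mu_n,x_n)=a_0'(\mu_n)+O(n\epsilon_n).$$

Here $|a_0'(\mu_n)|\asymp\epsilon_n/\mu_n$, and $n\mu_n\to0$ by (6). So the derivative is nonzero for large $n$. Fix such a tangency, with transition map $T$ and splitting parameter $\eta_1$. Since $\eta_1$ has nonzero derivative along a level curve of $\rho$, the pair $(\eta_1,\rho)$ gives local coordinates.

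*Step 5: a second tangency.* Since $P$ is full, there are an unstable arc $x=\tilde w(u,y)$ and a stable arc $y=w(u,x)$ with $c\,\tilde w(u,0)>0$ and $w(u,0)>0$. Here $c$ is the coefficient in (8).

Compare the image of the first arc under $T\circ f^i$ with the $j$th preimage of the second. For large $i,j$, their splitting parameter $\eta_2$ is the value at the nondegenerate critical point of

$$y\mapsto T^y(p)-\beta\,w(u,\beta'T^x(p)),\qquad p=(\alpha\,\tilde w(u,\alpha'y),\,y),$$

where $(\alpha,\alpha',\beta,\beta')=(\lambda^i,\gamma^{-i},\gamma^{-j},\lambda^j)$. This critical value depends smoothly on the four small quantities and equals $\eta_1$ when $\alpha=\beta=0$. Therefore

$$\eta_2=\eta_1+\lambda^iA-\gamma^{-j}B,$$

where $A\to c\,\tilde w(u,0)$ and $B\to w(u,0)$ in $C^1$ as $i,j\to\infty$.

On the curve $\eta_1=0$, parametrized by $\rho$, it follows that $\eta_2$ is a nonvanishing multiple of

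$$\rho-\frac ji-\frac{\ln(A/B)}{i\ln\gamma}.$$

The last term is $O(1/i)$ in $C^1$. For large $i$, and $j/i$ near the middle of the range of $\rho$, this function has a simple zero. That zero is the required $u_*$. ∎

### F. Shrimps, cascades and nesting

*Proof of the Theorem.* Lemmas 1 and 5 give $u_*\in U$ and two transition maps $T_1,T_2$ of the form (8). We return to the analytic coordinates of (5) and use $(\eta_1,\eta_2)$ as parameters. Write $k'=3-k$ for $k=1,2$, and evaluate $c_k,d_k,\lambda_*,\gamma_*$ at $u_*$.

*(a)* Put $\epsilon=\gamma_*^{-n}$ and $\eta_k=\epsilon\omega_k$. For bounded complex $\omega$ we have $\epsilon\gamma(u)^n\to1$. So (5) gives, uniformly,

$$f^n(x,\epsilon s)=\big(O(\lambda_*^n),\,s+o(1)\big),\qquad \lambda_*^n=o(\epsilon).\tag{11}$$

We first find the center of the shrimp. Put $p_k=(\epsilon\xi_k,y_k^-(u))$. The equations $f^nT_k(p_k)=p_{k'}$ become

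$$\xi_{k'}=o(1),\qquad \omega_k+c_k\xi_k=y_{k'}^-(u_*)+o(1).$$

The errors are holomorphic and real on real arguments, and the limiting linear system is nonsingular. So there is a real solution with $\xi_k^{(n)}\to0$ and $\omega_k^{(n)}\to y_{k'}^-(u_*)\ne0$. Let $u_n$ be the corresponding parameter.

Let $\alpha_k=(d_k^2d_{k'})^{-1/3}$, so that $d_k\alpha_k^2=\alpha_{k'}$. Rescale the parameters, and the coordinates near $p_k$, by

$$\eta_k=\epsilon\omega_k^{(n)}-\epsilon^2\alpha_{k'}M_k,\qquad x=\epsilon\xi_k^{(n)}-\epsilon^2\frac{\alpha_{k'}}{c_k}X,\qquad y=y_k^-(u)-\epsilon\alpha_kY.\tag{12}$$

Let $(M,X,Y)$ move from $0$ within a compact subset of $\mathbb C^4$. Then $T_k^x$ and $\omega$ change by $O(\epsilon)$, and $y_{k'}^-(u)$ changes by $O(\epsilon^2)$. By (8), the quantity $s=T_k^y/\epsilon$ changes by

$$-\epsilon\alpha_{k'}\big(M_k-Y^2+X+o(1)\big).$$

Apply Cauchy's estimates to (11) in the variables $(x,s,\omega)$. The first component of $f^nT_k$ changes by $O(\lambda_*^n\epsilon)=o(\epsilon^2)$. The second changes by the same amount as $s$, up to $o(\epsilon)$. In the coordinates (12), therefore,

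$$f^nT_k:\ (X,Y)\mapsto(0,\,M_k-Y^2+X)+o(1).$$

Hence $f^nT_2f^nT_1$ converges to (4).

The return time is $k_n=2qn+\text{const}$. It is the least period of the corresponding orbits, because they follow each of two distinct homoclinic orbits exactly once. The asymptotic formulas in (a) follow from the first equation of (12).

*(b)* On the diagonal $M_1=M_2=M$, the map (4) is $F_\psi^2$ with $\psi(s)=M-s$. Taking the second iterate and rescaling by $(X,Y)\mapsto(\sigma^2X,\sigma Y)$ preserves the class of maps $F_\psi$ and acts on it as the usual doubling operator.

By (R5), a fixed number of such operations turns the limiting family into one that crosses the hypersurface transversally. Our convergence is uniform on complex neighborhoods, so the same operations make the $n$th family cross it transversally for all large $n$. This gives the tail of the cascade and its ratio $\delta$. The finitely many earlier doublings are nondegenerate in the quadratic family, so they persist.

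*(c)* For $0\le M\le1.9$, the number $y_M=(2+3M)/4$ satisfies $M<y_M$ and $M-y_M^2>-y_M$. Fix a small $\beta>0$. For $(M_1,M_2)$ in a thin connected neighborhood $U'$ of this diagonal segment, the map (4) sends the box $|X|\le\beta$, $|Y|\le y_{M_1}$ into its interior. So does the $n$th return map when $n$ is large.

At $M_1=M_2=0$ the return map is a contraction of the box and has zero entropy.

At $M_1=M_2=1.9>7/4$ the quadratic map has an orbit of period three. Some even iterate therefore maps each of two disjoint closed intervals over a neighborhood of both. This covering persists for curves close to $X=0$ under the $n$th return map. Lengths then grow exponentially, and (R1) gives positive entropy.

The entropy on the box is thus not constant on $U'$. Lemmas 1 and 5 apply there, and the whole construction repeats inside the cell. ∎

*Proof of the Corollary.* By (3), $h$ vanishes for small $u$. If $h\not\equiv0$, the Theorem applies to $\Sigma$, and to every small disc around a point where $h$ is not locally constant. Conversely, the proof of (c) shows that any shrimp sequence produces parameters of positive entropy.

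For $\theta=0.4$ and $\phi=6$, Galias [4] proved that $h(0.9,0.9)>0$.

For $|\phi|\ge32$, again take $u=(0.9,0.9)$. Call an arc a *bridge* if it lies in the annulus $0.6\le|z|\le1.4$, joins its two boundary circles, and stays in the closed upper or lower half-plane. Along a bridge, the argument of $S_u(z)-e_1$ changes by at least

$$|\phi|\Big(\frac1{1.36}-\frac1{2.96}\Big)-\pi>3\pi.$$

The image therefore contains two nonoverlapping half-turns about $e_1$, each in a closed upper or lower half-plane. Each joins the real intervals $[-0.26,0.46]$ and $[1.54,2.26]$, and so contains a bridge. The number of bridges at least doubles at every step, and (R1) gives $h\ge\ln2$. ∎

## III. CONCLUSION

In the dissipation plane of the Ikeda map, every change of topological entropy is accompanied by infinitely many shrimps. Three features reported numerically in Ref. [2] for one choice of phase constants are the shrimp shape, its self-similar repetition and Feigenbaum's ratio. We have proved that all three occur for every choice of phase constants that admits chaos. We have also obtained a scaling law for the positions and sizes of the shrimps, and shown that they accumulate on the entire boundary of chaos.

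The proof does not give numerical values of $u_*$, and it does not certify the particular large windows visible in published charts. For $(\theta,\phi)=(0.4,6)$, the positivity of the entropy is quoted from a computer-assisted theorem. Whether $h\not\equiv0$ for every $\phi\ne0$ is not settled here.

## REFERENCES

1. K. Ikeda, Opt. Commun. **30**, 257 (1979).
2. D. F. M. Oliveira, "Mapping chaos: Bifurcation patterns and shrimp structures in the Ikeda map," arXiv:2408.11254.
3. R. S. Baroni, R. Egydio de Carvalho, J. D. Szezech Jr. and I. L. Caldas, arXiv:2507.07322; E. D. Leonel, J. P. C. Ferreira and D. F. M. Oliveira, arXiv:2602.04091; D. Sornette, V. R. Saiprasad and V. Troude, arXiv:2609.18017.
4. Z. Galias, "Rigorous investigation of the Ikeda map by means of interval arithmetic," Nonlinearity **15**, 1759 (2002).
5. J. A. C. Gallas, Phys. Rev. Lett. **70**, 2714 (1993); Physica A **202**, 196 (1994).
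6. B. R. Hunt, J. A. C. Gallas, C. Grebogi, J. A. Yorke and H. Koçak, Physica D **129**, 35 (1999).
7. P. Berger, "Zoology in the Hénon family: twin babies and Milnor's swallows," arXiv:1801.05628.
8. S. Gonchenko, D. Li and D. Turaev, "Universal bifurcation patterns in the unfolding of a pair of homoclinic tangencies," arXiv:2212.03964.
9. S. V. Gonchenko, L. P. Shilnikov and D. V. Turaev, Physica D **62**, 1 (1993).
10. E. R. Pujals and M. Sambarino, Ann. Math. **151**, 961 (2000).
11. P. Collins, "Dynamics forced by surface trellises," arXiv:math/9907086.
12. J. Ax, "On Schanuel's conjectures," Ann. Math. **93**, 252 (1971).
13. F. Takens, "Abundance of generic homoclinic tangencies in real-analytic families of diffeomorphisms," Bol. Soc. Bras. Mat. **22**, 191 (1992).
14. R. Dujardin, "Degenerate homoclinic bifurcations in complex dimension 2," arXiv:2306.08160.
15. A. Katok, Publ. Math. IHÉS **51**, 137 (1980); Y. Yomdin, Israel J. Math. **57**, 285 (1987); S. Newhouse, Ann. Math. **129**, 215 (1989); J. Buzzi, S. Crovisier and O. Sarig, Ann. Math. **195**, 421 (2022), Sec. 2.
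16. S. Newhouse and J. Palis, "Hyperbolic nonwandering sets on two-dimensional manifolds," in *Dynamical Systems*, edited by M. Peixoto (Academic Press, 1973).
17. F. Takens, Topology **10**, 133 (1971); Yu. S. Ilyashenko and S. Yu. Yakovenko, Russ. Math. Surveys **46**, 1 (1991).
18. P. Collet, J.-P. Eckmann and H. Koch, J. Stat. Phys. **25**, 1 (1981); P. Collet, J.-P. Eckmann and O. E. Lanford III, Commun. Math. Phys. **76**, 211 (1980).
19. M. Lyubich, Ann. Math. **149**, 319 (1999).
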